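# Power Law Completion and Persistent Transmission for the Counting Quantum Turing Machine

Claude

*Autonomous unpublished manuscript*

## Abstract

The counting generalized quantum Turing machine lists the $N$-bit integers in $L_N=2^{N+2}-2$ steps, with a potential on each step that reads a 1. Benioff calculated its band spectra and Landauer resistance for $N\le 18$ and suggested that the limiting spectrum is a singular continuous Cantor set. Here the large $N$ behavior is derived for every barrier height. Outside a set of momenta of Hausdorff dimension less than one, the resistance grows exponentially in $L_N$. Nevertheless every momentum interval contains a Cantor set of positive dimension on which the resistance is bounded uniformly in $N$. The completion probability of a fixed wave packet lies between two negative powers of $L_N$. The limiting spectrum is an interval, and for almost every tape it is purely singular continuous.

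## I. Introduction

Tight binding chains built by a recursive rule often have singular continuous Cantor spectra. Examples are the period doubling chain [1] and, in a range of parameters, the hierarchical chain of Kunz, Livi and Sütő [2]. Power law bounds on the transfer matrices of the latter were studied in [3]. Eichinger and Gohlke [4] showed that two-letter substitutions with arbitrarily long runs of one letter behave differently. Their spectra are almost surely singular but contain an interval.

Recursively built chains also occur in quantum computation. Landauer [5] argued that potentials along a computation path reflect the computation and make its completion exponentially unlikely. For random potentials this is Anderson localization [6]. To examine the argument for deterministic potentials, Benioff introduced generalized quantum Turing machines (GQTMs) [7] and studied one that counts in binary [8,9].

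His calculations showed good transmission in some momentum regions, gaps that appeared to persist as $N$ increased, and an unexplained low momentum cutoff of the bands. He suggested that for $N=\infty$ the spectrum is singular continuous and is a Cantor set.

General results give partial information. Aperiodic chains with finitely many values have no absolutely continuous spectrum, and in the ergodic case their Lyapunov exponent is positive at almost every energy [10,11]. Bruneau, Jakšić, Last and Pillet [12] proved that without absolutely continuous spectrum the energy averaged conductance tends to zero, and they raised the question of the rate. These theorems give no rate, and they do not say whether any momentum continues to transmit. The counting machine also lies outside the class treated in [4], since it has unbounded runs of both letters.

The purpose of this paper is to answer these questions for the counting GQTM. Let $\gamma\in(0,1)$ be the amplitude of a read-1 step, and set

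$$\Lambda=\gamma^{1/3}+\gamma^{-1/3}>2,\qquad \alpha=\log_2\Lambda-1>0 .$$

The following results hold for every $\gamma$.

1. The total band width and the integrated transmission are $O(L_N^{-\alpha})$.
2. The resistance grows exponentially in $L_N$ outside a set of momenta of dimension at most $1/(1+\alpha)$.
3. Every momentum interval contains a set of positive dimension on which the resistance is bounded for all $N$. The transmission integrated over the interval is at least a negative power of $L_N$.
4. The limiting spectrum is not a Cantor set, but it is purely singular continuous for almost every tape.

Section II describes the model and establishes the basic estimates. Sections III and IV treat the bands and the Landauer resistance, and Section V treats $N=\infty$. One lemma is proved in the Appendix.

## II. The Counting GQTM

### A. Hamiltonian and potential distribution

Label the states of a computation path by integers. Let $r_n=1$ if the step $n\to n+1$ reads a 1, and $r_n=0$ otherwise. On the path, the Feynman Hamiltonian is [7,8]

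$$H=K(2-J),\qquad (Ju)_n=a_{n-1}u_{n-1}+a_nu_{n+1},\qquad a_n=\gamma^{r_n}. \tag{1}$$

Energies are written $E=K(2-\lambda)$, with $K>0$ and $\lambda=2\cos k$. Positive constants $c,C$ may depend on $\gamma$ and on a fixed energy or energy interval, but never on $N$.

The steps that enumerate the $N$-bit integers form the word ${\cal R}_N$ of [8], where

$${\cal R}_N={\cal S}_{N-1}\,01^N0^{N+1},\qquad {\cal S}_N={\cal R}_N{\cal S}_{N-1},\qquad {\cal S}_0=00 .$$

Move the last $N+1$ zeros of ${\cal R}_N$ to the front. This changes neither the bands of the periodically repeated word nor the resistance between free leads. The resulting words $w_N=0^{N+1}{\cal S}_{N-1}01^N$ obey the simpler recursion

$$w_0=00,\qquad w_{N+1}=0\,w_N\,w_N\,1 . \tag{2}$$

The word $w_N$ has length $L_N$ and contains $2^N-1$ ones. For $N\ge1$ it begins with $N+4$ zeros.

Iteration of Eq. (2) shows that $w_{N+s}$ contains $2^s$ successive copies of $w_N$. The $i$th and $(i+1)$th copies are separated by the *junction* $1^j0^j$, where $2^j$ is the largest power of 2 dividing $i$.

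### B. Transfer matrix

For a solution of $Ju=\lambda u$, put $v_n=(u_n,a_{n-1}u_{n-1})^T$. Then $v_{n+1}=Fv_n$ if $r_n=0$ and $v_{n+1}=Bv_n$ if $r_n=1$, where

$$F=\begin{pmatrix}\lambda&-1\\1&0\end{pmatrix},\qquad B=\begin{pmatrix}\lambda/\gamma&-1/\gamma\\ \gamma&0\end{pmatrix}.$$

Both matrices have determinant 1. Multiplication gives, for every $\lambda$,

$$\operatorname{tr}(FB^{-1}F^{-1}B)=\gamma^2+\gamma^{-2}>2. \tag{3}$$

Place $w_N$ on the sites $0,\dots,L_N-1$. Define $A_n$ by $v_n=A_nv_0$, and put $Y_N=A_{L_N}$ and $y_N=\operatorname{tr}Y_N$. Equation (2) and the Cayley–Hamilton theorem give

$$Y_{N+1}=BY_N^2F=y_N\,BY_NF-BF. \tag{4}$$

Let ${\rm LR}_N(k)$ be the Landauer resistance and ${\cal T}_N=1/(1+{\rm LR}_N)$ the transmission probability. In the plane wave basis $(1,e^{\mp ik})^T$, the squared Hilbert–Schmidt norm of $Y_N$ is $2+4\,{\rm LR}_N$. Hence, uniformly on compact subsets of $0<k<\pi$,

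$$c\|Y_N\|^2\le 1+{\rm LR}_N\le C\|Y_N\|^2 . \tag{5}$$

The following facts from Floquet theory [13] will be used. The set $|y_N|\le2$ consists of $L_N$ bands in $[-2,2]$, on each of which $y_N$ moves monotonically between $-2$ and $2$. Since $y_N$ has degree $L_N$, the roots of $y_N=x$ are real and simple for $-2<x<2$. The zeros of $y_N$ are the eigenvalues of the Hermitian matrix $J_N^\circ$ obtained by closing $w_N$ into a ring with $u_{n+L_N}=iu_n$.

The junction $1^j0^j$ has transfer matrix $G_j=F^jB^j$. Call $\lambda$ *regular* if $\lambda\in(-2,2)\setminus\{0,\pm2\gamma\}$.

**Lemma 1.** *For regular $\lambda$, any four consecutive $G_j$ form a basis of the $2\times2$ matrices.*

*Proof.* Let $f^{\pm1}$ and $b^{\pm1}$ be the eigenvalues of $F$ and $B$, with spectral projections $\Pi_\pm$ and $\Pi'_\pm$. The four products $f^{\pm1}b^{\pm1}$ are distinct, because $f^2\ne1$, $b^2\ne1$ and $\operatorname{tr}B\ne\pm\operatorname{tr}F$.

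By Eq. (3), $F$ and $B$ have no common eigenvector. The four matrices $\Pi_\sigma\Pi'_{\sigma'}$ are therefore nonzero. They are eigenvectors of the map $X\mapsto FXB$ with distinct eigenvalues, so they form a basis. The lemma now follows from

$$G_j=\sum_{\sigma,\sigma'=\pm1}(f^\sigma b^{\sigma'})^j\,\Pi_\sigma\Pi'_{\sigma'} \tag{6}$$

and the Vandermonde determinant. ∎

### C. The weight of a solution

Let $P={\rm diag}(1,0)$ and define

$$Q_N=\sum_{n=0}^{L_N-1}A_n^TPA_n,\qquad m_N=\operatorname{tr}Q_N,\qquad q_N=\sqrt{\det Q_N}.$$

Then $Q_N[v]:=v^TQ_Nv$ is the weight $\sum u_n^2$ on $w_N$ of the real solution with entrance vector $v$. Such Gram determinants are familiar from subordinacy theory [14]. By Eq. (2),

$$Q_{N+1}=F^T\big(Q_N+Y_N^TQ_NY_N\big)F+P+(Y_N^2F)^TP\,(Y_N^2F). \tag{7}$$

Minkowski's determinant inequality then gives $q_{N+1}\ge2q_N$. Also $m_N\ge2q_N$.

The number $1/m_N$ is the energy scale on which the transfer matrices change. Let $\Omega=\begin{pmatrix}0&1\\-1&0\end{pmatrix}$. Replacing $\lambda$ by $\lambda+t$ multiplies $F$ and $B$ on the right by $\mathbb 1+t\Omega P$. Since $A_n^{-1}\Omega=\Omega A_n^T$,

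$$A_n(\lambda+t)=A_n(\lambda)U_n,\qquad U_{n+1}=\big(\mathbb 1+t\,\Omega A_n^TPA_n\big)U_n,\qquad U_0=\mathbb 1 .$$

Thus $\|U_n^{\pm1}\|\le e^{|t|m}$, where $m=m_N(\lambda)$. It follows that

$$\|Y_N(\lambda+t)\|\le e^{|t|m}\|Y_N(\lambda)\|\quad(t\in\mathbb C),\qquad \Big|\ln\frac{m_N(\lambda+t)}{m}\Big|\le 2|t|m\quad(t\in\mathbb R), \tag{8}$$

and

$$dY_N/d\lambda=Y_N\Omega Q_N. \tag{9}$$

In a free chain, $q$ grows in proportion to the length. The next lemma shows that here it grows faster at every energy.

**Lemma 2.** *For all real $\lambda$ and $N\ge2$, $\;q_N\ge4\Lambda^{N-2}$.*

*Proof.* Put $\Gamma_0=Q_0$ and $\Gamma_{n+1}=F^T(\Gamma_n+Y_n^T\Gamma_nY_n)F$. Then $\det\Gamma_0=1$, and $\Gamma_n\le Q_n$ by Eq. (7).

The positive symmetric matrices of determinant 1 form a hyperbolic plane, with $2\cosh{\rm dist}(z,z')=\operatorname{tr}(z^{-1}z')$. A real unimodular matrix $g$ acts isometrically by $g\cdot z=(g^{-1})^Tzg^{-1}$. By reduction to the case $z=\mathbb 1$ one checks that

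$$z+z'=2\cosh\!\big(\tfrac12{\rm dist}(z,z')\big)\,{\rm mid}(z,z'),\qquad 2\cosh{\rm dist}(z,g\cdot z)\ge(\operatorname{tr}g)^2-2,$$

where mid denotes the midpoint. Define

$$z_n=\Gamma_n/\sqrt{\det\Gamma_n},\qquad d_n={\rm dist}(z_n,Y_n\cdot z_n),\qquad p_n={\rm mid}(z_n,Y_n\cdot z_n).$$

The midpoint formula and Eq. (4) give

$$\sqrt{\det\Gamma_{n+1}}=2\cosh(d_n/2)\sqrt{\det\Gamma_n},$$

$$z_{n+1}=F^{-1}Y_n^{-1}\cdot p_n,\qquad Y_{n+1}\cdot z_{n+1}=BY_n\cdot p_n .$$

The points $Y_n^{\pm1}\cdot p_n$ are within $d_n$ of $p_n$. The point $p_{n+1}$ is at distance $d_{n+1}/2$ from both $z_{n+1}$ and $Y_{n+1}\cdot z_{n+1}$. Hence $p_{n+1}$ is within $d_n+d_{n+1}/2$ of both $F^{-1}\cdot p_n$ and $B\cdot p_n$.

Apply this twice to compare $p_{n+2}$ with $F^{-1}B\cdot p_n$ and with $BF^{-1}\cdot p_n$. These two points are then at most $2d_n+3d_{n+1}+d_{n+2}$ apart. By Eq. (3) they are at least $4\ln(1/\gamma)$ apart.

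The function $\phi(d)=\ln\cosh(d/2)$ is nonnegative, increasing and convex for $d\ge0$. Therefore

$$\tfrac16\big[2\phi(d_n)+3\phi(d_{n+1})+\phi(d_{n+2})\big]\ge\phi\big(\tfrac23\ln\tfrac1\gamma\big)=\ln(\Lambda/2).$$

Summing over $0\le n\le N-3$ gives $\sum_{n<N}\phi(d_n)\ge(N-2)\ln(\Lambda/2)$. Thus $q_N\ge 2^N(\Lambda/2)^{N-2}$. ∎

**Lemma 3.** *Let $\cal I$ be a compact set of regular energies and let $R\ge1$. There is $c>0$ such that $Q_{N+4}\ge c\,m_N\mathbb 1$ whenever $\lambda\in\cal I$ and $\|Y_N(\lambda)\|\le R$.*

*Proof.* Let a solution enter $w_{N+4}$ with a unit vector $v$. Let $x_1,\dots,x_{16}$ be its entrance vectors for the copies of $w_N$. If $e$ is a unit eigenvector for the larger eigenvalue of $Q_N$, then

$$Q_{N+4}[v]\ge\tfrac12m_N\sum_{l=1}^{16}(e^Tx_l)^2 .$$

The sum is a continuous function of $(\lambda,Y_N,e,v)$, and these variables range over a compact set independent of $N$.

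If the sum vanished, all $x_l$ would span the same line $\ell$. Then $G_0,\dots,G_3$ would all map $Y_N\ell$ to $\ell$, contrary to Lemma 1. So the sum has a positive minimum. ∎

## III. Energy Bands and Gaps

Put $\delta=1-\gamma$. Let $\rho_N=\frac14-\frac1{2L_N}$ be the fraction of read-1 steps.

**Theorem 1.** *For $N\ge2$, the periodic system with unit cell ${\cal R}_N$ has the following properties.*

*(a) Each band has energy width at most $\frac\pi4K\Lambda^{2-N}$. The total band width is at most $4\pi K(2/\Lambda)^{N-2}$.*

*(b) Every momentum interval in $(0,\pi)$ longer than $5\pi/(N+6)$ contains a zero of $y_N$, and so meets a band.*

*(c) The lowest band edge $E_{\min}$ satisfies*

$$2\delta\rho_N-\tfrac1{12}\delta^2(3N+4)^2\le E_{\min}/K\le2\delta\rho_N .$$

*Proof.* (a) Positive semidefinite $2\times2$ matrices satisfy

$$\operatorname{tr}(XX')\ge2\sqrt{\det X\,\det X'} . \tag{10}$$

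The symmetric part of $Y_N\Omega$ has determinant $1-y_N^2/4$, so it is definite inside a band. There Eqs. (9) and (10) give

$$|y_N'|\ge q_N\sqrt{4-y_N^2}. \tag{11}$$

With $y_N=2\cos\theta$, this says $|d\theta/d\lambda|\ge q_N$. The angle $\theta$ changes by $\pi$ across a band, and there are fewer than $2^{N+2}$ bands. Lemma 2 gives both bounds.

(b) A Hermitian perturbation of rank $p$ changes the number of eigenvalues in an interval by at most $p$. Removing two bonds from $J_N^\circ$ is a perturbation of rank at most 4, and it isolates a free chain of $N+5$ sites. That chain has eigenvalues at $k=\pi j/(N+6)$ for $1\le j\le N+5$. The interval contains at least five of them.

(c) By the Perron–Frobenius theorem, $E_{\min}/K$ is the minimum over real unit vectors on the periodic ring of

$$x^2+2\delta\sum r_nu_nu_{n+1},\qquad x^2=\sum(u_{n+1}-u_n)^2 .$$

A constant vector gives the upper bound.

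By induction on Eq. (2), the sum of $r_n-\frac14$ over $w_N$ is $-\frac12$, and its partial sums lie in $[-\frac12-\frac{3N}4,0]$. Hence $r_n-\rho_N=\sigma_n-\sigma_{n-1}$, where $\sigma_n$ is periodic and $|\sigma_n|\le S=(3N+4)/8$. Summation by parts gives

$$\Big|\sum(r_n-\rho_N)u_nu_{n+1}\Big|=\Big|\sum\sigma_nu_{n+1}(u_n-u_{n+2})\Big|\le2Sx .$$

Since $\sum u_nu_{n+1}=1-x^2/2$, the quantity being minimized is at least $2\delta\rho_N+\frac34x^2-4\delta Sx$. Minimizing over $x$ gives the lower bound. ∎

Part (c) identifies the cutoff left unexplained in [8]. For $N$ large but $\delta N^2$ small, the cutoff lies at the mean potential, so that $k\simeq\sqrt{\delta/2}$. This expression equals $0.0224$ for $\gamma=0.999$ and $0.071$ for $\gamma=0.99$. The values reported in [8] are $0.0223$ and $0.069$.

Part (b) shows that neither the cutoff nor any gap survives as $N\to\infty$.

## IV. Landauer Resistance

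### A. Upper bounds on transmission

**Theorem 2.** *(a) For $N\ge2$,*

$$\int_0^\pi{\cal T}_N(k)\sin k\,dk\le2\pi(2/\Lambda)^{N-2}.$$

*(b) The limit $2\chi(k)=\lim_N L_N^{-1}\ln(1+{\rm LR}_N(k))$ exists for every $k\in(0,\pi)$. The set where $\chi=0$ has Hausdorff dimension at most $\ln2/\ln\Lambda<1$.*

*Proof.* (a) Let $\psi_k^\pm$ be the scattering states with unit incoming amplitude from the left and from the right. For either state, write $v_0=x+ix'$ with $x,x'$ real. Current conservation gives $|\det(x,x')|={\cal T}_N\sin k$. By Eq. (10),

$$\sum_{n=0}^{L_N-1}|\psi_k^\pm(n)|^2=Q_N[x]+Q_N[x']\ge2q_N{\cal T}_N\sin k .$$

The eigenfunction expansion [13] gives $\int_0^\pi(|\psi_k^+(n)|^2+|\psi_k^-(n)|^2)\,dk\le2\pi$ at each site. Thus $\int_0^\pi q_N{\cal T}_N\sin k\,dk\le\pi L_N/2$, and Lemma 2 applies.

(b) By Eq. (4), $2^{-N}\ln(\|B\|\|F\|\|Y_N\|)$ is nonincreasing. So $\chi=\lim L_N^{-1}\ln\|Y_N\|$ exists, and Eq. (5) gives the stated limit.

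Fix $2<\mu<\Lambda$ and put $h=\mu^{-N}$. Let $\lambda_j$ be the zeros of $y_N$, and define

$$\Phi_N(\lambda)=\sum_j|\lambda-\lambda_j|^{-1}.$$

This function is convex between zeros, so the set $\{\Phi_N>1/h\}\cap[-2,2]$ consists of at most $L_N$ intervals. Remove the $h$-neighborhoods of the zeros and apply Markov's inequality to what remains. This bounds the total length of the intervals by $2hL_N(1+\ln(4/h))$.

For $0<p\le1$, the sum of the $p$th powers of their lengths is therefore at most $C2^N(N\mu^{-N})^p$. This is summable over $N$ if $p>\ln2/\ln\mu$. Thus, outside a set of dimension at most $\ln2/\ln\mu$,

$$\Phi_N(\lambda)\le\mu^N\quad\text{for all large }N .$$

Fix such a $\lambda$. It will be shown that $\chi>0$, which proves (b) on letting $\mu\to\Lambda$.

Equation (11) and Lemma 2 give $|y_N'(\lambda_j)|\ge8\Lambda^{N-2}$. The partial fraction expansion of $1/y_N$ then yields

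$$|y_N(\lambda)|\ge c\,(\Lambda/\mu)^N. \tag{12}$$

Next take $g\in\mathbb C^2$. Let $u$ be the solution with $v_0=(Y_N-i)^{-1}g$, restricted to the sites of $w_N$. The vector $(J_N^\circ-\lambda)u$ vanishes except at the first and last sites, where it equals $-ig_2$ and $-\gamma g_1$.

The distance from $\lambda$ to the spectrum of $J_N^\circ$ is at least $\mu^{-N}$, so $\|u\|\le\mu^N|g|$. Since $v_0=(u_0,\lambda u_0-u_1)^T$, it follows that $\|(Y_N-i)^{-1}\|\le3\mu^N$. As $\det(Y_N-i)=-iy_N$,

$$\|Y_N\|\le\|Y_N-i\|\le3\mu^N|y_N|. \tag{13}$$

For large $N$, Eqs. (4) and (12) give $\|Y_{N+1}\|\ge c|y_N|\,\|Y_N\|$. Combined with Eq. (12), this implies $\ln\|Y_N\|\ge cN^2$ for large $N$. Combined with Eq. (13), it implies

$$\ln\|Y_{N+1}\|\ge2\ln\|Y_N\|-CN .$$

So $\ln\|Y_N\|-C(N+1)$ is eventually positive, and from then on it at least doubles at each step. Hence $\chi>0$. ∎

### B. Momenta that transmit for all $N$

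Call $(N,\lambda)$ a *resonance* if $y_{N-1}(\lambda)=0$. By Eq. (4), $Y_N=-BF$ at a resonance. Up to sign this is the transfer matrix of a single read-1 step. Matching plane waves across that step gives

$${\rm LR}_N(k)=\frac{(\gamma^{-1}-\gamma)^2}{4\sin^2k}. \tag{14}$$

Thus at $L_{N-1}$ momenta the whole computation has the resistance of one barrier.

A vanishing trace is a standard source of special energies in substitution chains [1,3]. Here it does not suffice, because the matrices that follow $-BF$ under Eq. (4) need not stay bounded. The momentum must be adjusted again after a bounded number of generations. The next lemma, proved in the Appendix, makes this possible.

**Lemma 4.** *Let $\cal I$ be a compact interval of regular energies. There is an integer $\kappa\ge4$ with the following property. If $(N,\lambda)$ is a resonance with $\lambda\in\cal I$ and $N\ge\kappa$, then for some $0\le j\le\kappa$ the polynomial $y_{N+j}$ has at least 26 zeros within $\kappa/m_N(\lambda)$ of $\lambda$.*

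**Theorem 3.** *For every open interval $I\subset(0,\pi)$ there are constants $C,\beta$ and a Cantor set ${\cal C}\subset I$ of positive Hausdorff dimension with the following property. For every $k\in\cal C$ and every $N\ge1$, there is a subinterval of $I$ that contains $k$, has length at least $L_N^{-\beta}/C$, and on which ${\rm LR}_N\le C$. In particular,*

$$\sup_N\,\sup_{k\in\cal C}{\rm LR}_N(k)<\infty,\qquad \int_I{\cal T}_N\,dk\ge cL_N^{-\beta}.$$

*Proof.* Removing four bonds from $J_{N+1}^\circ$ and adding two produces two copies of $J_N^\circ$ and two isolated sites. This is a perturbation of rank at most 12. If $n_N$ counts the zeros of $y_N$ in a fixed interval, then

$$n_{N+1}\ge2n_N-12. \tag{15}$$

So an interval with at least 13 zeros at one generation has at least 13 at every later generation.

Choose a compact interval $\cal I$ of regular energies whose momenta lie in $I$, and take $\kappa$ from Lemma 4. To a resonance $(N,\lambda)$, with $m=m_N(\lambda)$, attach the *window*

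$$W=[\lambda-2\kappa/m,\ \lambda+2\kappa/m].$$

Call the resonance *admissible* if $N\ge\kappa$ and $W\subset\cal I$. By Theorem 1(b) and Lemma 2, an admissible resonance $(N_0,\lambda_0)$ exists.

Consider any admissible resonance. By Eq. (8), on its window

$$\|Y_N\|\le e^{2\kappa}\max_{\cal I}\|BF\|,\qquad e^{-4\kappa}m\le m_N\le e^{4\kappa}m .$$

For $s\ge4$ one has $m_{N+s}\ge2q_{N+s}\ge2^{s-3}q_{N+4}$. Lemma 3 and Eqs. (4) and (7) therefore give, throughout $W$,

$$m_{N+s}\ge c_0\,2^sm,\qquad m_{N+j}\le C_s\,m,\qquad\|Y_{N+j}\|\le C_s\qquad(0\le j\le s). \tag{16}$$

The constants do not depend on the resonance, and $c_0$ does not depend on $s$.

Lemma 4 supplies 26 zeros of some $y_{N+j}$, with $j\le\kappa$, in the middle half of $W$. Between consecutive zeros $|y_{N+j}|$ reaches 2, while $|y_{N+j}'|\le C_\kappa^2m$ by Eqs. (9) and (16). The first 13 and the last 13 zeros thus span two intervals at distance at least $c_1/m$, with $c_1$ independent of the resonance.

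Fix $s>\kappa$ so large that

$$2\kappa/(c_02^s)\le\min(\kappa,\ c_1/4).$$

By Eq. (15), each of the two intervals contains a zero of $y_{N+s-1}$. These zeros give two resonances of generation $N+s$. By Eq. (16), their windows lie in $W$ and are at least $c_1/(2m)$ apart. In particular both resonances are admissible.

Repeat this construction, starting from $(N_0,\lambda_0)$. After $n$ repetitions there are $2^n$ windows of generation $N_0+ns$. Their lengths and mutual distances are at least $cC_s^{-n}$. On each of them

$$\|Y_N\|\le C_s\quad\text{for}\quad N_0+ns\le N\le N_0+(n+1)s .$$

Let $\cal C$ be the limiting Cantor set, expressed in momentum. Give each of the $2^n$ windows mass $2^{-n}$. The mass distribution principle yields $\dim{\cal C}\ge\ln2/\ln C_s>0$.

For $N\ge N_0$ the remaining claims follow from Eq. (5), with $\beta=s^{-1}\log_2C_s$. The finitely many smaller $N$ are covered by enlarging $C$. ∎

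An incoming packet with normalized momentum amplitude $c_k$ completes the count with probability ${\cal P}_N=\int{\cal T}_N|c_k|^2dk$. Theorems 2(a) and 3 give the following.

**Corollary.** *If $c_k$ is continuous with compact support in $(0,\pi)$, then for some $\beta<\infty$,*

$$cL_N^{-\beta}\le{\cal P}_N\le CL_N^{-\alpha}.$$

*Packets supported in the subintervals of Theorem 3 complete the count with probability bounded below independently of $N$.*

## V. The Spectrum for $N=\infty$

The limiting Hamiltonian depends on the point of the computation chosen as origin. Let $\omega=(\omega_0,\omega_1,\dots)$ be the bits on the tape at that point.

Place $w_0$ on the block $I_0=\{0,1\}$. Extend it to nested blocks $I_N$ carrying $w_N$, where $I_N$ is the first copy in $I_{N+1}$ if $\omega_N=0$ and the second copy if $\omega_N=1$. By Eq. (2) the blocks exhaust the integers. Equation (1) then defines $H_\omega=K(2-J_\omega)$, which is a strong limit of translates of the periodic systems.

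The blank tape $\omega=0$ gives the infinite sequence of [8], preceded by zeros. Below, "almost every $\omega$" refers to independent fair bits.

**Theorem 4.** *(a) For every $\omega$, the spectrum of $H_\omega$ is $[0,4K]$.*

*(b) For almost every $\omega$, the spectrum is purely singular continuous.*

*(c) For $\omega=0$, the absolutely continuous spectrum is $[0,4K]$. If this path is restricted to $n\ge0$ and a site energy is added at $n=0$, the spectrum is pure point for Lebesgue almost every value of that energy.*

Parts (a) and (c) and the singularity in (b) follow by standard arguments, some of which appear in [4]. The new step is the exclusion of eigenvalues. Like Gordon's method, which is used in [4], it compares a solution on several copies of a word. It uses the differences between junctions in place of an exact threefold repetition.

*Proof of (a).* One has $\|J_\omega\|\le2$. Plane waves cut off to long runs of zeros are approximate eigenvectors for every $\lambda\in[-2,2]$.

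*Proof of (b).* A half-line Jacobi matrix whose coefficients take finitely many values, and which has some absolutely continuous spectrum, is eventually periodic [11]. If $\omega$ is not eventually constant, both halves of the path contain arbitrarily long runs of zeros and of ones. Neither half is then eventually periodic. Cutting one bond is a finite rank change, so $H_\omega$ has no absolutely continuous spectrum.

Let $\cal E$ be the set of $\lambda\in[-2,2]$ that are not regular, or for which a ratio of two distinct numbers $f^{\pm1}b^{\pm1}$ is a root of unity. In the latter case, for some $n\ge1$, one of the equations

$$\operatorname{tr}F^n=2,\qquad\operatorname{tr}B^n=2,\qquad\operatorname{tr}F^n=\operatorname{tr}B^n$$

holds. These are nontrivial polynomial equations in $\lambda$, so $\cal E$ is countable.

A fixed $\lambda$ is almost surely not an eigenvalue, by Pastur's argument [15]. Let $p(\omega)$ be the weight on $I_0$ of the normalized eigenvector, or zero if there is none. Adding an integer to the 2-adic number $\omega$ preserves the measure and moves the origin to another copy of $w_0$. Thus $\sum_np(\omega+n)\le1$ almost surely, which forces $p=0$ almost surely. An eigenvector cannot vanish on the two adjacent sites of $I_0$.

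Almost every $\omega$ contains arbitrarily long alternating strings. It remains to exclude, for such $\omega$, a real normalized eigenvector $u$ with eigenvalue $\lambda\notin\cal E$. Note that the weight of $u$ on $I_N$ tends to 1.

*Step 1: $\|Y_N\|\to\infty$.* Suppose that $Y_N$ is bounded along a subsequence. Let $v$ be the entrance vector of $u$ for $I_N$. Let $v'$ be its entrance vector for the copy of $w_{N+4}$ in $I_{N+5}$ other than $I_{N+4}$.

The two vectors are related by a bounded number of factors $Y_N^{\pm1}$, $F^{\pm1}$ and $B^{\pm1}$, so $|v'|\ge c|v|$. By Lemma 3, the weight outside $I_N$ is at least $c\,m_N|v|^2\ge c\,Q_N[v]$. This is impossible, since $Q_N[v]\to1$.

*Step 2: choice of generations.* Choose $N_i\to\infty$ such that $\omega$ alternates on $[N_i,N_i+i]$. Subsequences will be taken without change of notation. One may assume that $Y_{N_i}/\|Y_{N_i}\|$ converges to a rank one matrix $X$.

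By Eq. (4) and Step 1, for fixed $j$ the normalized matrices $Y_{N_i+j}$ may be assumed to converge to a nonzero multiple of $B^jXF^j$.

The sequence $\operatorname{tr}(G_jX)$ is not identically zero, by Lemma 1. By Eq. (6), it is a linear recurrence sequence in which no ratio of distinct characteristic roots is a root of unity. The Skolem–Mahler–Lech theorem [16] states that such a sequence has only finitely many zeros. After adding a constant to all $N_i$, one therefore has

$$Y_{N_i}/\|Y_{N_i}\|\to\xi\eta^T,\qquad\eta^TG_j\xi\ne0\quad\text{for all }j\ge0. \tag{17}$$

*Step 3: comparison of copies.* Write $N=N_i$ and $Y=Y_N$. Because $\omega$ alternates, $I_N$ has at least 21 copies of $w_N$ on each side within $I_{N+6}$. Index the copies by $l$, with $l=0$ for $I_N$.

Let $x_l$ and $x_l'=Yx_l$ be the entrance and exit vectors of $u$. Then $x_{l+1}=G_{j(l)}x_l'$, and the indices $j(l)$ may be assumed independent of $i$. Any 16 consecutive $j(l)$ include $0,1,2,3$. Assume also that $x_0/|x_0|\to\hat x$.

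Suppose first that $\eta^T\hat x\ne0$. By Eq. (17) and induction on $l$, for $1\le l\le16$ the ratio $|x_l|/|x_0|$ diverges, and the line of $x_l$ converges to that of $G_{j(l-1)}\xi$. By Lemma 1, two of these limiting lines differ. Hence

$$x_0=\epsilon\,x_l+\epsilon'x_{l'}\quad\text{for two fixed indices }l,l',\qquad\epsilon,\epsilon'\to0. \tag{18}$$

Suppose next that $\eta^T\hat x=0$. The matrices $Y^{-1}/\|Y\|$ converge to the adjugate of $\xi\eta^T$. Its kernel is spanned by $\xi$ and its range by $\hat x$. By Eq. (17), no $G_j^{-1}\hat x$ lies in the kernel. By induction, $|x_{-l}|\ge c\|Y\|^l|x_0|$, and the line of $x_{-l}$ converges to that of $\hat x$.

Since $|x_0'|\le\|Y\||x_0|$, the ratio $|x'_{-l-1}|/|x_0'|$ diverges for $2\le l\le17$. The limiting lines of these exit vectors include those of $G_j^{-1}\hat x$ for $j=0,\dots,3$. Two of them differ, because the adjugates $G_j^{-1}$ also form a basis. So $x_0'$ is a combination of two exit vectors with coefficients tending to zero. Applying $Y^{-1}$ gives Eq. (18) again.

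Every copy carries weight at most 1, so Eq. (18) implies $Q_N[x_0]^{1/2}\le|\epsilon|+|\epsilon'|\to0$. This contradicts $Q_N[x_0]\to1$.

*Proof of (c).* Cutting one bond separates a free half-line, which proves the first statement.

For the second, fix $\lambda$ with $\chi>0$. A subword of $w_N$ of length $n$ consists of at most $n/L_M$ copies of $w_M$ and at most $2L_M+2^{N-M+1}$ other letters. Let $N\to\infty$ and then $M\to\infty$. The logarithm of the norm of its transfer matrix is then at most $\chi n+o(L_N)$, uniformly over subwords.

The same bound for the two complementary pieces of $w_N$ gives the reverse inequality. Hence $n^{-1}\ln\|A_n\|\to\chi$ on the half-line. By Ruelle's theorem [17], this limit implies the existence of an exponentially decaying solution. By Theorem 2(b), such a solution exists for almost every $\lambda\in[-2,2]$.

The integral of the spectral measure over the added site energy is a multiple of Lebesgue measure [18]. So for almost every site energy, the exceptional set of $\lambda$ has spectral measure zero. The solution obeying the boundary condition is polynomially bounded for spectrally almost every $\lambda$. By constancy of the Wronskian it is then the decaying solution, and $\lambda$ is an eigenvalue. Outside $[-2,2]$ the spectrum is discrete. ∎

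## VI. Discussion

The suggestion of [8] is correct about singular continuity for almost every tape, but incorrect about the Cantor set. The total band width tends to zero, yet the long potential-free stretches put narrow bands into every gap. The gap bound in Theorem 1(b) decreases only as $1/N$, so there is no conflict with the persistence of narrow gaps seen for $N\le18$.

Landauer's exponential suppression holds for this machine at all momenta outside a set of dimension less than one. It fails for every wave packet covered by the Corollary. Theorem 3 applies to arbitrarily high barriers, and to intervals in the tunneling range, inside the apparent gaps, or below the apparent cutoff. A completion probability bounded away from zero requires only $O(N)$ bits of precision in the momentum.

Equation (14) also bears on the sharp resistance minima that [8] found near band edges. At a resonance, $y_N=\gamma-(\lambda^2-1)/\gamma$, which equals $-2+O(k^2+\delta)$ for small $k$ and $\delta$. When $\delta\ll k\ll1$, small resistance therefore occurs together with a trace close to its band edge value.

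The exponents are not claimed to be optimal. For weak barriers $\alpha\simeq\delta^2/(18\ln2)$, so the upper bounds become informative only for very large $N$. The exponent $\beta$ comes from a compactness argument and is not explicit. The exact decay rate of ${\cal P}_N$ remains open, as does the spectral type of the half-line problem with zero added site energy.

## Appendix: Proof of Lemma 4

Suppose the lemma is false. For each $i\ge4$, choose a resonance $(N_i,\lambda_i)$ that violates it with $\kappa=i$. Then $N_i\ge i$, so $m^{(i)}=m_{N_i}(\lambda_i)\to\infty$ by Lemma 2.

By Eq. (8),

$$\|Y_{N_i}(\lambda_i+t/m^{(i)})\|\le Ce^{|t|}\qquad(t\in\mathbb C).$$

Pass to a subsequence on which $\lambda_i\to\lambda_*\in\cal I$ and, by Montel's theorem, these functions converge locally uniformly. By Eq. (4), all the limits

$${\cal Y}_j(t)=\lim_iY_{N_i+j}(\lambda_i+t/m^{(i)}),\qquad\tau_j=\operatorname{tr}{\cal Y}_j$$

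exist and are entire functions of exponential type. With $B$ and $F$ evaluated at $\lambda_*$, they satisfy

$${\cal Y}_{j+1}=\tau_j\,B{\cal Y}_jF-BF. \tag{A1}$$

*No $\tau_j$ vanishes identically.* Equation (7) gives $Q_{N+j}\ge(F^j)^TQ_NF^j$. With Eq. (9), this shows that ${\cal Y}_j'(0)\ne0$ for every $j$. If $\tau_j$ were identically zero, Eq. (A1) would make ${\cal Y}_{j+1}$ constant.

*Each $\tau_j$ is a polynomial of degree at most 25.* The zeros of $y_{N_i+j}$ are real and simple. By Hurwitz's theorem and the choice of the resonances, $\tau_j$ has at most 25 zeros counted with multiplicity, and they are real. Hadamard's factorization theorem gives $\tau_j(t)=p(t)e^{at}$, with $p$ a polynomial. The number $a$ is real, because $\tau_j$ is real on the real axis.

Suppose that $a\ne0$. By Picard's theorem, $\tau_j=1$ has infinitely many solutions. Only finitely many are real, because $|\tau_j|$ tends to 0 or to $\infty$ at each end of the real axis. But $y_{N_i+j}-1$ has only real zeros, so by Hurwitz's theorem the same is true of $\tau_j-1$. This contradiction shows that $a=0$.

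*${\cal Y}_0$ is a polynomial.* Iterating Eq. (A1) and taking the trace gives

$$\tau_j=\tau_0\cdots\tau_{j-1}\operatorname{tr}(G_j{\cal Y}_0)+\text{a polynomial}.$$

So $\operatorname{tr}(G_j{\cal Y}_0)$ is both rational and entire, and hence is a polynomial. By Lemma 1, ${\cal Y}_0$ is a polynomial. It is not constant, since ${\cal Y}_0'(0)\ne0$.

*The degrees are unbounded.* Let $X\ne0$ be the leading coefficient of ${\cal Y}_0$. By Eq. (A1),

$$\deg{\cal Y}_{j+1}=\deg{\cal Y}_j+\deg\tau_j,$$

and the leading coefficient of ${\cal Y}_j$ is a nonzero multiple of $B^jXF^j$. By Lemma 1, the trace $\operatorname{tr}(B^jXF^j)=\operatorname{tr}(G_jX)$ is nonzero for at least one of any four consecutive $j$. For each such $j$, $\deg\tau_j=\deg{\cal Y}_j$ and $\deg{\cal Y}_{j+1}=2\deg{\cal Y}_j$.

Thus the degrees of the $\tau_j$ are unbounded, which contradicts $\deg\tau_j\le25$. ∎
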